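\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\begin{document}

\title{Symmetry Analysis of Diffuse Second Harmonic Generation:\\
Magnetic Point Groups from Unresolved Surface Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The selection rules by which second harmonic generation (SHG) detects surface antiferromagnetism refer to one domain. They lose their power when many domains are averaged, and in an absorbing medium they ignore all operations containing time reversal. We show that the diffuse SHG from a demagnetized multidomain surface overcomes both limitations, even for domains far below the optical resolution. For every crystal surface, and for generic susceptibilities and domain statistics, mean intensities at one frequency determine the full magnetic point group of a single domain. The only exceptions are pairs of groups with two domain states, which a three-point correlation separates. On the (001) surface the number of distinguishable symmetry classes rises from 8 to all 27. For NiO(001) we derive a test that compares only two intensities.
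\end{abstract}
\maketitle

Optical second harmonic generation (SHG) is a standard tool for determining the symmetry of magnetic crystals and their surfaces \cite{pan,rev}. D\"ahn, H\"ubner, and Bennemann showed that its polarization dependence can separate an antiferromagnetic surface from a para- or ferromagnetic one despite unit-cell doubling \cite{dhb}. Trzeciecki {\em et al.} extended this to the collinear configurations of the low-index fcc surfaces \cite{tdh}. The method has two limitations. First, if the beam covers many equally populated domains, the specular signal has paramagnetic symmetry. Second, in an absorbing medium only the purely spatial operations restrict the susceptibility \cite{dhb,time}. Thus configuration b) in Table I of Ref.~\cite{dhb} has the same tensor form as a ferromagnet, and Ref.~\cite{tdh} concludes that such cases need linear magneto-optics in addition.

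Here we show that the domains can be used to remove both limitations. They scatter harmonic light out of the specular direction, and this light measures the correlations of the domain pattern. Time reversal restricts these static correlations however dissipative the optical process is. Harmonic scattering by domains and by magnetic particles has long been observed \cite{dom,hrs}. The closest earlier work is that of Lee {\em et al.}~\cite{lee}, who modeled SHG from bulk MnN by an incoherent sum over small domains and selected one of three candidate groups, all containing time reversal. The recovery of an object or its symmetry from moments of randomly oriented copies is studied in signal processing \cite{mra}, from which we borrow the use of the regular representation. That interference between time-even and time-odd amplitudes cancels between opposite domains is familiar from neutron scattering \cite{blume}. Our new result is that the correlations between different domains determine the whole magnetic point group, for each of the 31 groups possible at a surface.

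We begin with the description of the domains \cite{aizu}. Let $z$ be the surface normal, $G$ the known point group of the paramagnetic surface, and $R$ time reversal. One domain has a magnetic point group $\M\subset\Gamma=G\times\{1,R\}$, with spatial subgroup $H=\M\cap G$. There are three types:
\begin{align}
\text{I:}\quad &\M=H,\nonumber\\
\text{II:}\quad &\M=H\cup RH,\\
\text{III:}\quad &\M=H\cup R(\bar H\setminus H),\nonumber
\end{align}
where $H$ has index two in $\bar H\subset G$. The cell-doubled antiferromagnets of Ref.~\cite{dhb}, in which a translation undoes $R$, are of type II. Ferromagnets never are. The $N$ domain states $d$ are the cosets in $\Gamma/\M$. Their susceptibilities $\chi^d_{ijk}=\chi^d_{ikj}$ lie in an 18-dimensional complex space $V$ and obey
\begin{equation}
\chi^{gd}=g\chi^d,\qquad g\in G. \label{cov}
\end{equation}
We impose no transformation law under $R$ on these tensors, so arbitrary absorption is admitted.

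The domain pattern is taken to be statistically homogeneous, with exponentially decaying correlations. We call it demagnetized if its probability distribution is invariant under $\Gamma$, and we assume this throughout \cite{note}. Let $n_d(\rr)$ be 1 where the state is $d$ and 0 elsewhere. The fluctuation $\delta n_d=n_d-1/N$ lies in the space $F\subset\mathbb{C}^N$ of vectors with zero sum. The structure factor and the covariance of the susceptibility are
\begin{align}
S(\q)&=\int d^2r\,e^{-i\q\cdot\rr}\langle\delta n(\rr)\,\delta n(0)^T\rangle,\nonumber\\
C(\q)&=X S(\q)X^\dagger, \label{C}
\end{align}
where $X:F\to V$ is given by $Xf=\sum_d f_d\chi^d$. By Eq.~(\ref{cov}), $X$ commutes with $G$. We show below that diffuse intensities determine $C(\q)$. Since $C$ is analytic, any open range of $\q$ carries the same information as the whole plane.

Two exact selection rules follow. For an irreducible representation $\lambda$ of $G$ let $P_\lambda$ project onto the tensor components of that symmetry, and let $F_\lambda$ be the corresponding part of $F$. We call $\lambda$ {\em bright} if $P_\lambda C(\q)P_\lambda$ does not vanish identically. The first rule is that $\lambda$ can be bright only if it occurs in $F$. The second rule arises because $R$ permutes the domain states without moving any point of the surface. Hence
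\begin{equation}
RS(\q)R=S(\q)\quad\text{for every }\q, \label{R}
\end{equation}
and the even and odd subspaces $F_+$ and $F_-$ of $R$ are uncorrelated. Spatial operations, in contrast, relate $\q$ to $g\q$.

Write $[G/H]$ for the permutation representation on the cosets of $H$, and $A_1$ for the trivial representation. For type I the states form two orbits of $G$, so $F\oplus A_1=2[G/H]$. For types II and III they form one, so $F\oplus A_1=[G/H]$. For type II we have $F_+=F$. For type III, $R$ pairs the states, and the pairs are the cosets of $\bar H$. Therefore
\begin{equation}
F_+\oplus A_1=[G/\bar H],\quad \dim F_-=\dim F_++1=N/2. \label{Fpm}
\end{equation}

As in any symmetry analysis, accidental zeros have to be excluded. We call the surface {\em regular} if two conditions hold:

(a) $X$ annihilates no nonzero $F_\lambda$, and is injective for types II and III.

(b) $S(0)$ is positive definite on $F$. If $\lambda$ occurs just once in $F$, so that $F_\lambda\subset F_\sigma$ with $\sigma=+$ or $-$, then the spaces $S(\q)F_\lambda$ together span $F_\sigma$.

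Both conditions are proved below to be generic. Our main result is the following.

{\em For a regular demagnetized surface, $C(\q)$ determines $\M$ up to the choice of the reference domain. The only exception occurs if $H$ has index two in $G$. The groups of types II and III with this $H$ admit the same $C(\q)$, and are generically separated by the three-point correlation.}

No value of a tensor element and no model of the domain shapes is needed as input. We prove the result by giving the procedure, in three steps.

(i.) We list the bright representations. By (a) and the positivity of $S(0)$, they are exactly those in $F$. Thus $\M$ is of type I if and only if $A_1$ is bright. In all cases we learn which $\lambda$ occur in $[G/H]$, i.e., which have an $H$-invariant vector.

This list fixes $H$ up to conjugation. The rotations in $H$ form a normal subgroup $Z$ of $G$. They are precisely the rotations that fix every coset, and hence those that act trivially in every listed $\lambda$. If $G$ has no mirrors, $H=Z$. Otherwise let $A_2$ be the representation that is $+1$ on rotations and $-1$ on mirrors. If $A_2$ is listed, again $H=Z$. If it is not, $H/Z$ is generated by one reflection of the dihedral group $G/Z$. These reflections form one or two conjugacy classes. If there are two, $G/Z$ has two one-dimensional representations that are $+1$ on one class and $-1$ on the other. Exactly one of them is listed, and it identifies the class.

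(ii.) If $\M$ is not of type I, we now know $N=|G|/|H|$ and the representation $F$. For $N=1$ we have $\M=\Gamma$, the symmetry of the paramagnet. For $N>2$ we choose a $\lambda$ that occurs exactly once in $F$. Such a $\lambda$ exists. If $G$ has no mirror, or if $H$ has one, each irreducible representation contains at most one independent $H$-invariant vector, and any $\lambda$ in $F$ will do. In the remaining case we take $A_2$.

We then form the space of tensors that are correlated with $\lambda$,
\begin{equation}
Y_\lambda=\operatorname{span}_{\q}\,C(\q)P_\lambda V .
\end{equation}
Since $X$ is injective, $X^\dagger P_\lambda V=F_\lambda$. Equation (\ref{R}) and condition (b) give $Y_\lambda=XF_\sigma\cong F_\sigma$. Hence
\begin{equation}
\dim Y_\lambda=\begin{cases}
N-1, & \text{type II},\\
N/2-1, & \text{type III},\ \sigma=+,\\
N/2, & \text{type III},\ \sigma=-.
\end{cases}
\end{equation}
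For $N>2$ these numbers are distinct, so they give the type and $\sigma$. For type III, the representation $F_+$ is that of $Y_\lambda$ or its complement in $F$. By Eq.~(\ref{Fpm}) and the argument of step (i.), it fixes $\bar H$ up to conjugation. The relative orientation of $H$ and $\bar H$ leaves no ambiguity. Either $H$ consists of rotations and is normal in $G$, or it contains a mirror, and then $\bar H$ arises from $H$ by doubling the order of the rotation axis. This determines $\M$.

(iii.) For $N=2$ the pattern is a field $\eta(\rr)=\pm1$. Types II and III allow the same tensors, and differ only in that type III requires the distribution to be invariant under $\eta\to-\eta$. Every type III distribution is thus admissible for type II. Every type II distribution can be symmetrized without changing $S(\q)$. So no mean diffuse intensity can separate the two. However, $\langle\eta(\rr_1)\eta(\rr_2)\eta(\rr_3)\rangle$ vanishes identically for type III, whereas it is generically nonzero for type II. Its Fourier transform is obtained by phase-sensitive detection, as the mean product of three scattered amplitudes with $\q_1+\q_2+\q_3=0$.

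Table~\ref{tab1} gives the outcome for the (001) surface, and Table~\ref{tab2} counts the classes for the low-index surfaces.

It remains to prove genericity, which means in particular that there are no further selection rules. For condition (a) we reduce $V$, the product of a vector and a symmetric second-rank tensor:
\begin{align}
4mm:\quad V&=3A_1+A_2+2B_1+2B_2+5E,\nonumber\\
6mm:\quad V&=3A_1+A_2+B_1+B_2+4E_1+2E_2 .
\end{align}
Each multiplicity is at least the dimension of the representation, so $V$ contains the regular representation. This property passes to subgroups, and hence to all ten surface groups $G$. As $[G/H]$ is contained in the regular representation, some $H$-invariant tensor has $|G|/|H|$ linearly independent images. Independence is the nonvanishing of a minor, so it holds for all $H$-invariant tensors outside a proper algebraic subset. For type I we need in addition that $\chi^d$ and $\chi^{Rd}$ have different $A_1$ parts. This is generic because Eq.~(\ref{cov}) does not relate these two tensors.

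For condition (b) we first construct one example, with arbitrarily small domains. Let $A_j$ be a basis of the real $N\times N$ matrices with zero row and column sums, scaled to have entries of modulus below one. Choose short vectors $\mathbf v_j$ of different lengths, neither parallel nor perpendicular to a mirror plane. Cover the surface with square or hexagonal tiles invariant under $G$, with random origin. Independently in each tile, draw $j$ and $\gamma\in\Gamma$ uniformly, and let $g$ be the spatial part of $\gamma$. Place two small disjoint discs at $\pm g\mathbf v_j/2$, and give them the states $\gamma d,\gamma d'$ with probability $[1+(A_j)_{dd'}]/N^2$. Give the rest of the tile an independent, uniformly distributed state. This pattern is demagnetized, and on $F$
\begin{equation}
S(\q)=s_0(\q)+s_1(\q)\sum_{j,\gamma}\left[\gamma A_j\gamma^{-1}e^{-i\q\cdot g\mathbf v_j}+\text{h.c.}\right], \label{model}
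\end{equation}
with scalars $s_0,s_1$ that are positive near $\q=0$.

The rest of the tile makes $S(0)$ positive definite. Since $S(0)$ commutes with $G$, the span of the spaces $S(\q)F_\lambda$ contains $F_\lambda$. Take $0\ne f\in F_\lambda$. Distinct exponentials are linearly independent, so the span also contains the image of $f$ under the coefficient of $e^{-i\q\cdot\mathbf v_j}$ in Eq.~(\ref{model}). If the twofold rotation $2_z$ is not in $G$, this coefficient is $B=A_j+RA_jR$. Linear combinations give every $B$ that commutes with $R$, and these map $f$ onto any $f'\in F_\sigma$. If $2_z\in G$, with permutation matrix $\theta=\theta^T=\theta^{-1}$, the coefficient is $B+\theta B^T\theta$. We then put $y=\theta f^*/|f|^2\in F_\sigma$ and
\begin{equation}
B=\left[f'-\tfrac12(f'^{T}\theta f)\,y\right]y^T\theta ,
\end{equation}
which gives $(B+\theta B^T\theta)f=f'$. Thus the example satisfies (b).

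Condition (b) is guaranteed by the nonvanishing of finitely many minors, built from $S$ at finitely many $\q$. It is therefore stable under small changes of $S$. If the example is admixed with weight $t$ to any demagnetized distribution, $S$ is linear in $t$, and the minors are polynomials that are nonzero at $t=1$. So (b) holds for all but finitely many $t$. It is thus an open and dense condition.

The same argument proves the genericity claimed in step (iii.). For the example we use three small discs on a scalene triangle, with probabilities $(1+\eta_1\eta_2\eta_3)/8$, and apply a random $g\in G$ in each tile. No $g\neq1$ maps the triangle to a translate of itself. Hence the three-point function at its vertices is nonzero.

We now turn to the optical measurement. As in Ref.~\cite{dhb}, the source is a local electric-dipole sheet on a substrate with isotropic linear response, here with known nonzero permittivities $\epsilon_1$ at $\omega$ and $\epsilon_2$ at $2\omega$. Let $\kk$ and $\mathbf K=2\kk+\q$ be the in-plane wave vectors of the pump and of the detected light. With $k_0=\omega/c$, the wave vectors in the medium are
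\begin{align}
\mathbf u&=(\kk,-w), & w^2&=\epsilon_1k_0^2-\kk^2,\nonumber\\
\mathbf U&=(\mathbf K,W), & W^2&=4\epsilon_2k_0^2-\mathbf K^2 .
\end{align}
The scattered amplitude is the Fourier transform of $e_i\chi_{ijk}(\rr)a_ja_k$ \cite{sipe}. The vectors $\mathbf a$ and $\mathbf e$ include the Fresnel factors. Polarizer and analyzer can select any complex directions with $\mathbf a\cdot\mathbf u=\mathbf e\cdot\mathbf U=0$. Up to a known factor, the mean diffuse intensity per illuminated area is
\begin{equation}
I=e_ia_ja_k\,C_{ijk,lmn}(\q)\,e_l^*a_m^*a_n^* . \label{I}
\end{equation}
For $0<|\q|<4k_0$ an open set of $\kk$ is accessible at fixed $\q$. We claim that these intensities determine all of $C(\q)$.

Let $\Delta$ be the difference of two matrices that give the same intensities, and put $\Phi=e_ia_ja_k\Delta_{ijk,lmn}e'_la'_ma'_n$. In a polynomial identity, variables and their conjugates can be treated as independent. So $\Phi=0$ whenever $\mathbf a,\mathbf e,\mathbf a',\mathbf e'$ are transverse to $\mathbf u,\mathbf U,\mathbf u',\mathbf U'$, where the primed wave vectors are formed with $\epsilon_1^*,\epsilon_2^*$. In the bases $\hat{\mathbf z}\times\kk$, $\mathbf u\times(\hat{\mathbf z}\times\kk)$, and so on, these are algebraic identities in $\kk$. They persist under continuation to complex $\kk$. The branch curves of $w,w'$ are centered at $\kk=0$ and those of $W,W'$ at $\kk=-\q/2$, so the two pairs can be reversed in sign separately.

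Reversing $W,W'$ leaves the allowed $\mathbf a,\mathbf a'$ unchanged. So does reversing $\kk,w,w'$ together. For fixed $\mathbf a,\mathbf a'$, therefore, $\Phi$ vanishes for $\mathbf e\perp\mathbf U_l$ and $\mathbf e'\perp\mathbf U'_l$, with
\begin{equation}
\mathbf U_{1,2}=(\q+2\kk,\pm W(\kk)),\quad \mathbf U_3=(\q-2\kk,W(-\kk)).
\end{equation}
For generic $\kk$ these three vectors form a basis, as do the primed ones. Let $\mathbf e^{(i)},\mathbf e'^{(j)}$ be the dual bases. For each pair $i,j$ there is an $l$ different from both, so $\Phi$ vanishes on every such pair. It thus vanishes for all $\mathbf e,\mathbf e'$, provided $\mathbf a\cdot\mathbf u=\mathbf a'\cdot\mathbf u'=0$. By continuity this holds for all $\kk$ near zero. At $\mathbf a=\hat{\mathbf x}$, $\mathbf a'=\hat{\mathbf y}$ the two conditions read $k_x=k_y=0$. By the implicit function theorem they can be solved for $\kk$ for all nearby $\mathbf a,\mathbf a'$. Hence the polynomial $\Phi$ vanishes on an open set, and $\Delta=0$. Since Eq.~(\ref{I}) is linear in the Hermitian matrix $C$, at most $18^2$ suitable settings per $\q$ are needed.

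Far fewer settings are needed to test a specific hypothesis. For a ferromagnet magnetized in the plane of a surface with a twofold axis, $\M$ contains $2_zR$. Then $R$ and $2_z$ permute the states in the same way, and Eq.~(\ref{R}) combines with $\theta S(\q)\theta=S(-\q)$ to give
\begin{equation}
C(\q)=C(-\q). \label{friedel}
\end{equation}
This Friedel law holds at any absorption, without regularity, and for any mixture of in-plane directions. Cell-doubled antiferromagnets need not obey it.

As an example we take bulk-terminated NiO(001), with ferromagnetic (111) sheets and spins along $\pm[11\bar2]$ \cite{nio}. With $x\parallel[1\bar10]$, both $R$ and the mirror $x\to-x$ are undone by an in-plane translation, so $\M=m1'$. A ferromagnet with $\mathbf M\parallel x$ has $\M=mm'2'$. Both have the same $H$, the same tensor form, and four states $d=0,\dots,3$ related by successive $90^\circ$ rotations. The selection rules of a single domain cannot tell them apart.

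We use the $xz$ plane of incidence and an $s$-polarized pump, and detect $p$-polarized light at a fixed angle $\Theta$. The two angles of incidence with
\begin{equation}
\sin\vartheta_\pm=\sin\Theta\mp q/2k_0
\end{equation}
probe $\pm q\hat{\mathbf x}$. Once the Fresnel factor of the pump is divided out, both have the same $\mathbf e$ and $\mathbf a=\hat{\mathbf y}$. The fluctuating amplitude is $\alpha p(\rr)+\beta b(\rr)$, where
\begin{align}
p&=n_3-n_1, & \alpha&=e_x\chi^0_{yxx},\\
b&=n_1+n_3-n_0-n_2, & \beta&=\tfrac12e_z(\chi^0_{zxx}-\chi^0_{zyy}).\nonumber
\end{align}
Thus $I=|\alpha|^2S_{pp}+|\beta|^2S_{bb}+2\,{\rm Re}(\alpha\beta^*S_{pb})$. The spectra $S_{pp}$ and $S_{bb}$ are even in $q$. Invariance under $2_z$ makes $\langle p(\rr)b(0)\rangle$ odd, so $S_{pb}$ is odd and imaginary, and
\begin{equation}
I(q)-I(-q)=-4\,{\rm Im}(\alpha\beta^*)\,{\rm Im}\,S_{pb}(q).
\end{equation}
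In the ferromagnet $R$ sends $(p,b)$ to $(-p,b)$, and this difference is zero. In NiO, $R$ fixes every state and the difference is allowed. As for Bijvoet pairs in x-ray diffraction \cite{bij}, absorption helps by supplying the relative phase of $\alpha$ and $\beta$.

A solvable pattern shows the possible size of the effect. Let long stripes follow each other along $x$ in the order $1\to(0\text{ or }2)\to3\to1$. The choices 0 and 2 are equally likely, and the widths are exponentially distributed, with means $\xi$ for states 0, 2 and $\xi/2$ for states 1, 3. This distribution is invariant under $x\to-x$ and $y\to-y$. Regions rotated by $90^\circ$ restore $4mm$ and do not scatter along $x$. The generator $L$ of the Markov chain obeys $\xi Lp=-3p-b$ and $\xi Lb=2p-2b$, and $\langle p^2\rangle=1/2$, $\langle b^2\rangle=1$, $\langle pb\rangle=0$. We transform $\langle f(x)h(0)\rangle=\langle h\,e^{xL}f\rangle$, valid for $x>0$, and find with $s=q\xi$
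\begin{equation}
(S_{pp},S_{bb},S_{pb})\propto\frac{(16+3s^2,\;48+4s^2,\;10is)}{64+9s^2+s^4}.
\end{equation}
The asymmetry is therefore
\begin{equation}
\frac{I(q)-I(-q)}{I(q)+I(-q)}=\frac{-20s\,{\rm Im}(\alpha\beta^*)}{(16+3s^2)|\alpha|^2+(48+4s^2)|\beta|^2}.
\end{equation}
It is of first order in the domain size. For $\xi=50$~nm, an 800~nm pump, and $q=k_0/2$, it reaches 7\% at the most favorable $\alpha/\beta$. This figure belongs to the model pattern. The size of $S_{pb}$ in a real NiO film is not fixed by symmetry.

In conclusion, the diffuse SHG of a demagnetized surface carries more symmetry information than the selection rules of a single absorbing domain. It gives the magnetic point group, and with it decides whether a net moment is allowed and whether a translation undoes time reversal. It requires no applied field and no resolution of the domains. The full identification assumes one family of equivalent domain states. Scattering by walls, roughness, and birefringence lies outside our model, as does bulk magnetic-dipole SHG, which is known in NiO \cite{fieb}. These contributions have to be small or separated in an experiment. Thin antiferromagnetic films, which are difficult to prepare as single domains, are the natural first application.

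\begin{table}
\caption{\label{tab1}Diffuse SHG from a (001) surface, $G=4mm$. The listed representations are bright, and $F_+$ is uncorrelated with $F_-$. Writing $ijk$ for $\chi_{ijk}$, the components are $xyz-yxz$ for $A_2$; $zxx-zyy$ and $xxz-yyz$ for $B_1$; $zxy$ and $xyz+yxz$ for $B_2$; and all elements with an odd number of in-plane indices for $E$. Each starred row has a partner, rotated by $45^\circ$, with $B_1\leftrightarrow B_2$. In the eight classes of type I, which are not shown, $A_1$ is bright as well.}
\begin{ruledtabular}
\begin{tabular}{cclllc}
$N$&$H$&$\M$&$F_+$&$F_-$&moment\\ \hline
1&$4mm$&$4mm1'$&--&--&no\\
2&$4$&$41'$&$A_2$&--&no\\
 & &$4m'm'$&--&$A_2$&yes\\
2&$mm2$&$mm21'$ *&$B_1$&--&no\\
 & &$4'mm'$ *&--&$B_1$&no\\
4&$m$&$m1'$ *&$B_1,E$&--&no\\
 & &$mm'2'$ *&$B_1$&$E$&yes\\
4&$2$&$21'$&$A_2,B_1,B_2$&--&no\\
 & &$4'$&$A_2$&$B_1,B_2$&no\\
 & &$m'm'2$ *&$B_1$&$A_2,B_2$&yes\\
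8&$1$&$11'$&$A_2,B_1,B_2,2E$&--&no\\
 & &$2'$&$A_2,B_1,B_2$&$2E$&yes\\
 & &$m'$ *&$B_1,E$&$A_2,B_2,E$&yes
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{\label{tab2}Number of symmetry classes separated by the selection rules of one absorbing domain, by mean diffuse intensities, and by these together with the three-point correlation. The last column equals the number of conjugacy classes of subgroups of $\Gamma$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
fcc surface&$G$&one domain&diffuse&three-point\\ \hline
(001)&$4mm$&8&24&27\\
(110)&$mm2$&5&13&16\\
(111)&$3m$&4&9&10\\
(111) monolayer&$6mm$&10&29&32
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{note} This holds for a pattern frozen in from the symmetric zero-field Gibbs distribution, and for one grown from the paramagnet by purely relaxational kinetics. Fields, currents, exchange bias, or spin precession during a fast quench can violate it.
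\end{thebibliography}

\end{document}
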